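\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\XX}{\mathfrak X}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
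\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Shifted Polyvector Fields on Differentiable Stacks\\ beyond the 2-Term Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonechi, Ciccoli, Laurent-Gengoux and Xu proved the Morita invariance of the $\zz$-graded Lie 2-algebra of polyvector fields on a Lie groupoid. This algebra occupies the first two terms of the cochain complex of the shifted cotangent groupoid. We extend their theorem to the entire complex and to every shift, in two steps:

(1) We prove that, for every $k$, every Lie groupoid is Morita equivalent to a Lie groupoid with $k$-connected source fibres.

(2) We use these presentations to attach a strict dg Poisson algebra $\Pol(\XX,n)$ to every differentiable stack $\XX$ and every $n\in\zz$. It induces a Morita invariant $L_\infty$-structure on the entire complex, which for $n=1$ extends the Lie 2-algebra.

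As applications, we obtain an $L_\infty$-structure on the deformation complex of a Lie groupoid that controls its formal deformations, and an integration theorem for $n$-shifted Poisson structures with the optimal connectivity hypothesis. We also prove, with no connectedness assumption, that quasi-Poisson structures are exactly Pridham's $(+1)$-shifted Poisson structures, and that the non-degenerate ones correspond to quasi-symplectic structures.
\end{abstract}

\section{Introduction}

In derived algebraic geometry, shifted Poisson structures are Maurer--Cartan elements of a dgla of shifted polyvector fields \cite{CPTVV,Pr1}. Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX} gave a differential geometric treatment of the shift $+1$. For a Lie groupoid $\Gamma\toto M$ with Lie algebroid $A$, they consider the $\zz$-graded Lie 2-algebra $\Sigma^\bullet(A)\to\mathcal T^\bullet_{mult}\Gamma$ formed by the sections of $\wedge A$ and the multiplicative polyvector fields. Their main theorem \cite[Theorem 2.8]{BCLX} says that its homotopy class is Morita invariant. Its Maurer--Cartan elements are the quasi-Poisson structures of \cite{ILX}, which can therefore be carried across Morita equivalences. The case of vector fields goes back to \cite{BL,OW}, and explicit formulas for the transfer were recently found by Ye \cite{Ye} (see also \cite{Br}).

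The associated dgla $\cV(\Gamma)$ consists of the $0$-cochains and the $1$-cocycles of the complex
\begin{equation}\label{eq:complex}
C^0(T^\vee_{[1]}\Gamma)\to C^1(T^\vee_{[1]}\Gamma)\to C^2(T^\vee_{[1]}\Gamma)\to\cdots
\end{equation}
of the $\zz$-graded cotangent groupoid. The remaining terms contain, among other things, the infinitesimal deformations of $\Gamma$ and their obstructions. The Schouten bracket is not defined on them.

\begin{problem}\label{pb:1}
Does the dgla structure of $\cV(\Gamma)$ extend to the whole complex \eqref{eq:complex} in a Morita invariant way? Is there such a structure for every shift $n\in\zz$?
\end{problem}

Our main result answers both questions affirmatively. For every differentiable stack $\XX$ we construct a strict dg Poisson algebra $\Pol(\XX,n)$, unique up to a canonical isomorphism in the homotopy category (Theorem \ref{thm:pol}). Its cohomology is that of $T^\vee_{[n]}\Gamma$, for any presentation $\Gamma$. The 2-term truncation of $\Pol(\XX,1)$ is $\cV(\Gamma)$ (Theorem \ref{thm:trunc}), which is the $C^\infty$ form of the expectation in \cite[Remark 2.11]{BCLX}. Hence \emph{the complex \eqref{eq:complex} carries a Morita invariant $L_\infty$-structure, containing $\cV(\Gamma)$ as a strict subalgebra, for which the van Est map extends to an $L_\infty$-morphism} (Theorem \ref{thm:main}).

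On the Lie algebroid the bracket exists in all degrees. However, the van Est theorem \cite{Cr} identifies the algebroid and groupoid cohomologies only up to the connectivity of the source fibres. This leads to a geometric question.

\begin{problem}
Can the connectivity of the source fibres be raised within a Morita equivalence class?
\end{problem}

We show that it can be raised to any prescribed finite value (Theorem \ref{thm:atlas}). The proof is a smooth, finite dimensional version of Milnor's join construction \cite{Mi}. For compact Lie groups such approximations of the universal bundle are classical, and for \'etale groupoids the idea of approximating the classifying space by foliated manifolds is Haefliger's \cite{Ha}. We have not found the general statement in the literature. The algebra $\Pol(\XX,n)$ consists of the compatible families of polyvector fields on the Lie algebroids of an increasing sequence of such presentations.

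\begin{problem}
What do the Maurer--Cartan elements of $\Pol(\XX,n)$ describe?
\end{problem}

In polyvector weights $\geq2$ they are $n$-shifted Poisson structures. For $n\geq0$ we prove that these can be read off the Lie algebroid of any source-$(2-n)$-connected presentation (Theorem \ref{thm:int}). This bound is optimal, and there is no such bound for $n<0$ (Section \ref{sec:sharp}). For $n=1$ they are the quasi-Poisson structures on an arbitrary presentation (Theorem \ref{thm:class}). We also prove the correspondence between non-degenerate quasi-Poisson structures and quasi-symplectic structures that was announced in \cite[Remark 7.4]{BCLX} (Theorem \ref{thm:symp}).

In weight one they describe the formal deformations of $\Gamma$ (Theorem \ref{thm:def}). Finding an $L_\infty$-structure on the deformation complex of Crainic, Mestre and Struchiner \cite{CMS} is listed as an unsolved problem, even for Lie groups, in \cite{LP}.

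We end with some remarks on the closest earlier work. Morita invariant spaces of $n$-shifted Poisson structures on Lie groupoids were defined by Pridham \cite{Pr2}, as homotopy limits over a simplicial Lie algebroid. We borrow from \cite{Pr1,Pr2} the use of polyvector fields on a diagram, and from \cite{OW,BCLX} the comparison through projectable elements. Pridham observed that a quasi-Poisson structure gives a $(+1)$-shifted Poisson structure in his sense. Safronov \cite{Sa} proved the equivalence of the two notions for source-connected smooth affine algebraic groupoids, and deduced the non-degenerate correspondence in that setting. Yeung \cite{Yeu} gave a Cartan model for algebraic global quotients. Proposition \ref{prop:pridham} identifies our spaces with Pridham's for all $n$, so the equivalence with quasi-Poisson structures holds for Lie groupoids with arbitrary source fibres.

All manifolds, including manifolds of arrows, are finite dimensional, Hausdorff and second countable. We do not treat higher groupoids. The higher brackets on \eqref{eq:complex} come from homotopy transfer, and we give no closed formula for them.

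\section{Highly connected atlases}

In this section we construct the presentations used in the rest of the paper.

\subsection{Atlases}\label{sec:atlases}

An \emph{atlas} of a differentiable stack $\XX$ is a surjective submersion $U\to\XX$ from a manifold. A \emph{morphism of atlases} $f:V\to U$ is a smooth map together with a 2-isomorphism over $\XX$. We recall some standard facts \cite{BX}.

\begin{enumerate}
\item[(a)] An atlas determines a Lie groupoid $\Gamma_U=U\times_\XX U\toto U$, with Lie algebroid $A_U$, and all presentations of $\XX$ arise in this way. The fibres $\mathrm{pt}\times_\XX U$ are the source fibres of $\Gamma_U$. We call the atlas \emph{$k$-connected} if they are all $k$-connected. Every atlas is $(-1)$-connected.
\item[(b)] The product of two atlases is $U\times_\XX V$. Its fibres are the products of the fibres, and its projections are surjective submersions.
\item[(c)] A morphism $f:V\to U$ induces a fully faithful, essentially surjective morphism $\Gamma_V\to\Gamma_U$ and a morphism $A_V\to A_U$, both denoted by $f$. The sequence
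\begin{equation}\label{eq:exact}
0\to A_V\to f^*A_U\oplus TV\to f^*TU\to0
\end{equation}
is exact. If $V\to U$ is a closed embedding or a submersion, so is $A_V\to A_U$.
\end{enumerate}

\subsection{The join of two atlases}

\begin{proposition}\label{prop:join}
Let $U_1$ and $U_2$ be atlases of $\XX$. There is an atlas $U$ and a closed embedding of atlases $U_1\to U$ such that each fibre of $U$ is homotopy equivalent to the join $F_1*F_2$ of the corresponding fibres of $U_1$ and $U_2$.
\end{proposition}

\begin{proof}
Let $W=U_1\times_\XX U_2$, with projections $f_i:W\to U_i$. We first thicken $f_1$ and $f_2$ to open embeddings with a common domain.

Choose a closed embedding $j:W\to\rr^N$, with normal bundle $\nu$. Choose vector bundles $N_i\to U_i$ such that $TU_i\oplus N_i$ is trivial of the same rank $d$ for $i=1,2$. Put $E_i=N_i\oplus\rr^N$, and embed $W$ in $E_i$ by $e_i(w)=(0_{f_i(w)},j(w))$. The differential of $j$ embeds $K_i=\ker Tf_i$ in $f_i^*E_i$, with quotient
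\[
f_i^*N_i\oplus(TW/K_i)\oplus\nu\;\cong\;\rr^d\oplus\nu=:E .
\]
This bundle does not depend on $i$. Identify it with a complement of $K_i$ in $f_i^*E_i$, and define
\[
h_i:E\to E_i,\qquad h_i(v)=e_i(w)+v\quad(v\in E_w).
\]
The map $h_i$ covers $f_i$. Along the zero section its differential covers the surjection $Tf_i$ and maps $K_i\oplus E$ isomorphically onto the fibre of $E_i$, so it is invertible. Since $e_i$ is an embedding, there is an open disc bundle $D\subset E$, of variable radius, on which both $h_i$ are open embeddings. We regard $D$ as an open subset of both $E_1$ and $E_2$.

Consider the open sets
\[
\begin{aligned}
O_1&=\big(E_1\times(-\infty,0)\big)\cup\big(D\times(-\infty,1)\big)\subset E_1\times\rr,\\
O_2&=\big(E_2\times(1,\infty)\big)\cup\big(D\times(0,\infty)\big)\subset E_2\times\rr,
\end{aligned}
\]
and let $U$ be obtained by gluing them along $D\times(0,1)$. The last coordinate is a function $r:U\to\rr$ with $O_1=\{r<1\}$ and $O_2=\{r>0\}$. Two points with the same value of $r$ lie in a common $O_i$, so $U$ is Hausdorff. The surjective submersions $O_i\to U_i\to\XX$ are isomorphic on $D\times(0,1)$, through the 2-isomorphism carried by $W$. They glue to an atlas $U\to\XX$. The zero section of $E_1\times\{-1\}$ is a closed copy of $U_1$.

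A fibre of $U$ is the union of the open sets $\mathrm{pt}\times_\XX O_i$. The projection $\mathrm{pt}\times_\XX O_i\to F_i$ is a homotopy equivalence: slide $r$ into $(-\infty,-1]$, respectively $[2,\infty)$, and then contract the half-line and the vector bundle. The intersection of the two open sets is a bundle of open cells over $F_1\times F_2$, and its inclusions correspond to the two projections. Hence the fibre is the homotopy pushout of $F_1\leftarrow F_1\times F_2\to F_2$, which is $F_1*F_2$.
\end{proof}

\begin{definition}
A \emph{universal tower} of $\XX$ is a sequence $U_\bullet=(U_0\to U_1\to\cdots)$ of closed embeddings of atlases whose connectivity tends to infinity.
\end{definition}

\begin{theorem}\label{thm:atlas}
Every atlas is the first term of a universal tower. In particular, for every $k$, every Lie groupoid is Morita equivalent to a Lie groupoid with $k$-connected source fibres.
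\end{theorem}

\begin{proof}
Given $U_0$, let $U_{k+1}$ be the atlas that Proposition \ref{prop:join} produces from $U_k$ and $U_0$. The join of an $m$-connected manifold with a non-empty manifold is $(m+1)$-connected. Hence $U_k$ is $(k-1)$-connected.
\end{proof}

\section{Shifted polyvector fields on a differentiable stack}

This section solves Problem \ref{pb:1}. We fix $n\in\zz$ and often omit it from the notation.

\subsection{Polyvector fields along a Lie algebroid morphism}

Let $A\to M$ be a Lie algebroid, with Chevalley--Eilenberg algebra $(\Omega(A),Q)$. Its algebra of $n$-shifted polyvector fields is
\[
\Pol(A)=\Pol(A,n)=\bigoplus_{w\geq0}\Pol^w(A),\qquad
\Pol^w(A)=\Sym^w_{\Omega(A)}\big(\Der(\Omega(A))[-n-1]\big).
\]
It is the algebra of fibrewise polynomial functions on $T^\vee_{[n+1]}A_{[1]}$. With the Schouten bracket and the differential $[Q,\cdot]$, it is a \emph{dg Poisson algebra}. By this we always mean a commutative dg algebra with an extra grading by the \emph{weight} $w$ and a Poisson bracket of degree $-n-1$ and weight $-1$. In particular $\Pol(A)[n+1]$ is a dgla.

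An element of weight $w$ and degree $p+nw$ is said to have \emph{cochain degree} $p$. Only $p\geq0$ occurs, and the bracket has cochain degree $-1$. We write $H^{p,w}$ for cohomology in this bidegree.

For a Lie algebroid morphism $f:B\to A$, let
\[
\Pol(f)=\Omega(B)\otimes_{\Omega(A)}\Pol(A)
\]
be the complex of multiderivations of $\Omega(A)$ with values in $\Omega(B)$. Morphisms $B'\xrightarrow{e}B\xrightarrow{f}A\xrightarrow{g}A'$ give chain maps
\[
e^*:\Pol(f)\to\Pol(fe),\qquad g_*:\Pol(f)\to\Pol(gf),\qquad e^*g_*=g_*e^* .
\]
We call $P\in\Pol(B)$ and $\bar P\in\Pol(A)$ \emph{$f$-related} if $f_*P=f^*\bar P$, that is, if
$P(f^*a_1,\dots,f^*a_w)=f^*\bar P(a_1,\dots,a_w)$ for all $a_i\in\Omega(A)$. Products and Schouten brackets of multiderivations are sums of products and of compositions. Therefore the $f$-related pairs form a dg Poisson subalgebra $\Rel(f)\subset\Pol(B)\times\Pol(A)$.

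\begin{lemma}\label{lem:basic}
Let $e,f,g$ be as above.
\begin{enumerate}
\item[(i)] If $g$ comes from a morphism of atlases, then $g_*$ is a quasi-isomorphism.
\item[(ii)] If $e$ is a closed embedding, then $e^*$ is onto. If $g$ is a submersion, then $g_*$ is onto. If both hold, then $\Pol(f)\to\Pol(gf)\times_{\Pol(gfe)}\Pol(fe)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subcomplexes $\Omega^{\geq q}(B)\cdot\Pol^w(f)$ form a finite filtration. Its graded pieces are the sections of $\wedge^qB^\vee\otimes f^*\Sym^w(\mathbb T_A[-n-1])$, where $\mathbb T_A$ is the tangent complex $A[1]\to TM$. By \eqref{eq:exact}, the cone of $\mathbb T_A\to g^*\mathbb T_{A'}$ is an exact sequence of vector bundles, hence split. So this map is a homotopy equivalence, and so are its symmetric powers.

(ii) The first assertion holds because $\Omega(B)\to\Omega(B')$ is onto. If $g$ is a submersion, then $\Pol^w(A)\to\Pol^w(g)$ is a surjection of finitely generated projective graded $\Omega(A)$-modules. Thus $\Pol^w(A)\cong\Pol^w(g)\oplus K$ as graded modules. Tensoring this decomposition with $\Omega(B)$ and with $\Omega(B')$ gives the other two assertions.
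\end{proof}

For a morphism of atlases $f:V\to U$ we may therefore define
\[
f^!=(f_*)^{-1}f^*:H(\Pol(A_U))\to H(\Pol(A_V)).
\]
Since pull-backs commute with push-forwards, $(fe)^!=e^!f^!$.

\subsection{Graded cotangent groupoids and the van Est map}\label{sec:ve}

Let $D$ be a VB-groupoid over $\Gamma$, and let $D^w=D\times_\Gamma\dots\times_\Gamma D$ have $w$ factors. We denote by $C^{p,w}(D_{[n]})$ the normalized smooth $p$-cochains on the Lie groupoid $D^w$ that are linear in each factor, and symmetric for $n$ even or skew-symmetric for $n$ odd. They are placed in degree $p+nw$. Their sum $C(D_{[n]})$ is the normalized cochain complex of the $\zz$-graded groupoid $D_{[n]}$. We use two known facts.

\begin{enumerate}
\item[(V)] The van Est map $\VE$, from $C^{\bullet,w}(D_{[n]})$ to the corresponding complex of the Lie algebroid of $D^w$, is natural in $D$. If $\Gamma$ is source-$k$-connected, it is an isomorphism on $H^{p,w}$ for $p\leq k$ and is injective for $p=k+1$.
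\item[(M)] A VB-groupoid morphism induces a quasi-isomorphism of these complexes if it covers a fully faithful, essentially surjective morphism and is a pointwise quasi-isomorphism of core complexes.
\end{enumerate}

For all smooth cochains on $D^w$, (V) is Crainic's theorem \cite{Cr}, because the source fibres of $D^w$ are affine bundles over those of $\Gamma$. Likewise, (M) combines the criterion for VB-Morita maps of \cite{HO} with the Morita invariance of differentiable cohomology \cite{Cr}. One passes to multilinear cochains as in \cite{CD}. Indeed, they form a natural direct summand: the projector rescales the factors by $\lambda_1,\dots,\lambda_w$, applies $\partial_{\lambda_1}\cdots\partial_{\lambda_w}|_{\lambda=0}$ and (skew-)symmetrizes.

The Lie algebroid of $T^\vee\Gamma\toto A^\vee$ is $T^\vee A\to A^\vee$ \cite{MX}, and the Lie functor commutes with duals and pull-backs of VB-groupoids \cite{BCH}. The dg vector bundle over $A_{[1]}$ defined by $T^\vee A$ is $T^\vee_{[1]}A_{[1]}$. So for $D=T^\vee\Gamma$ the target of $\VE$ is $\Pol(A)$. More generally, for a morphism of atlases $f:V\to U$, the VB-groupoid morphisms $T^\vee\Gamma_V\leftarrow f^*T^\vee\Gamma_U\to T^\vee\Gamma_U$ give a commutative diagram
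\begin{equation}\label{eq:ve}
\begin{array}{ccccc}
C(T^\vee_{[n]}\Gamma_V)&\xrightarrow{\ f_*\ }&C(f^*T^\vee_{[n]}\Gamma_U)&\xleftarrow{\ f^*\ }&C(T^\vee_{[n]}\Gamma_U)\\[2pt]
\downarrow{\scriptstyle\VE}&&\downarrow{\scriptstyle\VE}&&\downarrow{\scriptstyle\VE}\\[2pt]
\Pol(A_V)&\xrightarrow{\ f_*\ }&\Pol(f)&\xleftarrow{\ f^*\ }&\Pol(A_U).
\end{array}
\end{equation}
Both upper arrows are quasi-isomorphisms, by (M) and \eqref{eq:exact}. They define functorial isomorphisms $f^!=(f_*)^{-1}f^*$ in groupoid cohomology.

These isomorphisms depend only on $V$ and $U$. Indeed, the two projections of $U\times_\XX U$ induce the same map, since both are inverted by the diagonal, and any two morphisms $V\to U$ are the components of a morphism $V\to U\times_\XX U$. As any two atlases have a product, the groups $H^{p,w}(T^\vee_{[n]}\Gamma_U)$ are all canonically identified. We denote them by $H^{p,w}(\XX)$. From (V) and \eqref{eq:ve} we obtain the following

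\begin{proposition}\label{prop:ve}
The maps $\VE_U:H^{p,w}(\XX)\to H^{p,w}(\Pol(A_U))$ satisfy $f^!\circ\VE_U=\VE_V$ for every morphism of atlases $f:V\to U$. If $U$ is $k$-connected, then $\VE_U$ is bijective for $p\leq k$ and injective for $p=k+1$.
\end{proposition}

\subsection{Polyvector fields on a universal tower}

Let $g:V_\bullet\to U_\bullet$ be a morphism of universal towers. Thus $g_{k+1}j_k=i_kg_k$, where $j_k$ and $i_k$ are the structure embeddings of $V_\bullet$ and $U_\bullet$. In each weight and degree, put
\[
\Pol(g)=\Big\{(P_k)\in\prod_k\Pol(g_k)\ :\ (i_k)_*P_k=j_k^*P_{k+1}\text{ for all }k\Big\}.
\]
For $g=\id$ we write $\Pol(U_\bullet)$. This is the space of sequences $P_k\in\Pol(A_{U_k})$ whose consecutive terms are related. It is a strict dg Poisson algebra under the termwise operations.

\begin{lemma}\label{lem:tower}
For fixed $p$ and $w$, the projection $\Pol(g)\to\Pol(g_k)$ is an isomorphism on $H^{p,w}$ for all large $k$.
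\end{lemma}

\begin{proof}
Let $L_k$ be the complex of finite compatible sequences $(P_0,\dots,P_k)$. Then
\[
L_{k+1}=L_k\times_{\Pol(i_kg_k)}\Pol(g_{k+1}).
\]
The map $j_k^*$ is onto, so $L_{k+1}\to L_k$ is onto and has the same kernel. Suppose that $L_k\to\Pol(g_k)$ is a quasi-isomorphism, as it is for $k=0$. By Lemma \ref{lem:basic}(i), so is $L_k\to\Pol(i_kg_k)$. By the five lemma, so is $L_{k+1}\to\Pol(g_{k+1})$.

Together with the quasi-isomorphisms $(g_k)_*$, these maps identify the inverse system $H^{p,w}(L_k)$ with the system $H^{p,w}(\Pol(A_{V_k}))$, whose transition maps are the $j_k^!$. By Proposition \ref{prop:ve} this system is eventually constant, in every bidegree. Since $\Pol(g)=\varprojlim L_k$ is a limit along surjections, the Milnor exact sequence gives the result.
\end{proof}

\begin{theorem}\label{thm:pol}
Let $\XX$ be a differentiable stack and $n\in\zz$.
\begin{enumerate}
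\item[(i)] For every universal tower $U_\bullet$ there is a unique isomorphism $H(\Pol(U_\bullet))\cong H(\XX)$ under which each projection to $\Pol(A_{U_k})$ induces $\VE_{U_k}$.
\item[(ii)] For any two universal towers there is an isomorphism $c_{VU}:\Pol(U_\bullet)\to\Pol(V_\bullet)$ in the homotopy category of dg Poisson algebras. These isomorphisms induce the identity of $H(\XX)$ and satisfy $c_{WV}c_{VU}=c_{WU}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In each bidegree, Lemma \ref{lem:tower} and Proposition \ref{prop:ve} define the isomorphism for $k$ large. Both the projections and the van Est maps commute with the maps $i_k^!$, so the assertion holds for all $k$.

(ii) Call $g:V_\bullet\to U_\bullet$ \emph{submersive} if every $g_k$ is a surjective submersion. For such a $g$, consider
\[
\Pol(V_\bullet)\xrightarrow{\ g_*\ }\Pol(g)\xleftarrow{\ g^*\ }\Pol(U_\bullet).
\]
By Lemma \ref{lem:tower}, on $H^{p,w}$ these maps are $(g_k)_*$ and $g_k^*=(g_k)_*g_k^!$ for $k$ large. Hence both are quasi-isomorphisms.

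Moreover, $g_*$ is onto. Let $(S_k)\in\Pol(g)$, and suppose that $P_k$ satisfies $(g_k)_*P_k=S_k$. Then $(g_{k+1})_*(j_k)_*P_k=j_k^*S_{k+1}$. By Lemma \ref{lem:basic}(ii) there is a lift $P_{k+1}$ of $S_{k+1}$ with $j_k^*P_{k+1}=(j_k)_*P_k$.

The fibre product $\Rel(g)=\Pol(V_\bullet)\times_{\Pol(g)}\Pol(U_\bullet)$ consists of related pairs, so it is a dg Poisson algebra. By the above, both of its projections are quasi-isomorphisms, and the one to $\Pol(U_\bullet)$ is onto. They define an isomorphism $g^!:\Pol(U_\bullet)\to\Pol(V_\bullet)$ in the homotopy category. It induces the identity of $H(\XX)$, by Proposition \ref{prop:ve}.

Let $h:W_\bullet\to V_\bullet$ be submersive as well. The algebra $\Rel(h)\times_{\Pol(V_\bullet)}\Rel(g)$ projects quasi-isomorphically to $\Rel(g)$, since this projection is a base change of a surjective quasi-isomorphism. It also maps to $\Rel(gh)$, compatibly with all projections. Hence $(gh)^!=h^!g^!$.

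Finally, the termwise product of two universal towers is a universal tower, with submersive projections. Put $c_{VU}=(\pr_V^!)^{-1}\pr_U^!$. By the functoriality just proved, $c_{VU}$, $c_{WV}$ and $c_{WU}$ can all be computed on the triple product. This gives $c_{WV}c_{VU}=c_{WU}$.
\end{proof}

In particular $c_{VV}=\id$, so the two projections of $V_\bullet\times_\XX V_\bullet$ induce the same map. Applying this to $g\times\id$, we see that
\begin{equation}\label{eq:cg}
c_{VU}=g^!\quad\text{for every submersive }g:V_\bullet\to U_\bullet .
\end{equation}

\begin{definition}
The \emph{algebra of $n$-shifted polyvector fields} $\Pol(\XX,n)$ is $\Pol(U_\bullet)$, for any universal tower $U_\bullet$ of $\XX$.
\end{definition}

An isomorphism of stacks preserves universal towers and their products. By \eqref{eq:cg}, 2-isomorphic isomorphisms induce the same map. Thus $\Pol(-,n)$ is a functor from Lie groupoids and isomorphism classes of bitorsors to the homotopy category of dg Poisson algebras.

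\subsection{The 2-term truncation}

Take $n=1$. For any of the above complexes, let $\tau$ denote the subcomplex formed by the elements of cochain degree $0$ and the cocycles of cochain degree $1$. In $\Pol(A)$, $\Rel(f)$ and $\Pol(U_\bullet)$ it is closed under the bracket.

We recall from \cite[Section 2 and Appendix B]{BCLX} that $\cV(\Gamma)=\tau C(T^\vee_{[1]}\Gamma)[2]$. Its bracket is given by the Schouten bracket of multiplicative polyvector fields and by their action $\overrightarrow{\delta_Pa}=[P,\overrightarrow a]$ on $\Sigma^\bullet(A)$. For a surjective submersion of atlases $V\to U$, the Morita equivalence of \cite{BCLX} is the span of quasi-isomorphisms
\begin{equation}\label{eq:span}
\cV(\Gamma_U)\leftarrow\cV(\Gamma_V)_{proj}\to\cV(\Gamma_V)
\end{equation}
through the projectable elements. These equivalences are functorial \cite[Corollary 2.9]{BCLX}.

\begin{theorem}\label{thm:trunc}
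For every presentation $\Gamma$ of $\XX$, there is a canonical isomorphism $\cV(\Gamma)\cong\tau\Pol(\XX,1)[2]$ in the homotopy category of dglas. It induces the identity of $H^{p,w}(\XX)$ for $p\leq1$, and it commutes with the Morita equivalences of \cite{BCLX}.
\end{theorem}

\begin{proof}
The isomorphism $T^\vee_{[2]}A_{[1]}\cong T^\vee_{[2]}A^\vee_{[1]}$ of \cite{Ro} identifies the elements of $\Pol(A)$ of cochain degrees $0$ and $1$ with the functions and the vector fields on $A^\vee_{[1]}$. So $\tau\Pol(A)[2]$ is the dgla of the crossed module $a\mapsto[a,\cdot]$, from $\Sigma^\bullet(A)$ to the derivations of this Gerstenhaber algebra.

With the usual signs, $\VE$ is the identity on $\Sigma^\bullet(A)$ and sends a multiplicative $P$ to $\delta_P$ \cite{ILX,BC}. Indeed, $\VE$ differentiates $P$ along the right invariant vector fields of $T^\vee_{[1]}\Gamma$, and these are generated by the Hamiltonian vector fields of the functions $\overrightarrow a$. Since $P\mapsto\delta_P$ preserves brackets, $\VE:\cV(\Gamma)\to\tau\Pol(A)[2]$ is a strict morphism of dglas. By (V), it is an isomorphism if $\Gamma$ is source-$1$-connected. This is the universal lifting theorem of \cite{ILX}.

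By Theorem \ref{thm:atlas}, there is a universal tower with $U_0$ $1$-connected. We define the isomorphism as the composite
\[
\cV(\Gamma)\simeq\cV(\Gamma_{U_0})\xrightarrow{\ \VE\ }\tau\Pol(A_{U_0})[2]\longleftarrow\tau\Pol(U_\bullet)[2].
\]
The first equivalence is that of \cite{BCLX}, and the last arrow is a quasi-isomorphism by Theorem \ref{thm:pol}(i). A projectable element $P$ and its projection $\bar P$ satisfy $f_*P=f^*\bar P$ in \eqref{eq:ve}. So \eqref{eq:span} induces $f^!$, and the composite induces the identity on cohomology.

Let $g:V_\bullet\to U_\bullet$ be submersive, with $V_0$ $1$-connected. By \eqref{eq:ve}, $\VE$ maps $\cV(\Gamma_{V_0})_{proj}$ into $\tau\Rel(g_0)[2]$. The algebra $\tau\Rel(g)[2]$ maps there too, and both maps commute with the two projections. In view of \eqref{eq:cg}, the composite is therefore independent of the tower. Compatibility with Morita equivalences follows from their functoriality.
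\end{proof}

\subsection{Morita invariance of the entire complex}

We can now state the main theorem in terms of Lie groupoids. All $L_\infty$-operations and morphisms respect the grading by $w-1$.

\begin{theorem}\label{thm:main}
Let $\Gamma\toto M$ be a Lie groupoid presenting $\XX$, with Lie algebroid $A$, and let $n\in\zz$. The complex $C(T^\vee_{[n]}\Gamma)[n+1]$ has an $L_\infty$-structure with the following properties.
\begin{enumerate}
\item[(i)] It is $L_\infty$-quasi-isomorphic to $\Pol(\XX,n)[n+1]$, by a morphism inducing the identity of $H(\XX)$. This determines it up to an $L_\infty$-isomorphism with linear part the identity.
\item[(ii)] Every Morita equivalence induces an $L_\infty$-quasi-isomorphism. For a pull-back groupoid $\Gamma[X]$, its linear part can be taken to be the horizontal lift $\lambda_\nabla$ of any Ehresmann connection on $X\to M$.
\item[(iii)] The van Est map is the linear part of an $L_\infty$-morphism to $\Pol(A,n)[n+1]$.
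\item[(iv)] For $n=1$, the structure can be chosen so that $\cV(\Gamma)$ is a strict subalgebra: on $\cV(\Gamma)$, the binary bracket is that of \cite{BCLX} and the higher brackets vanish.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Theorem \ref{thm:pol}(i) and Lemma \ref{lem:linfty}(ii). The first part of (ii) then follows from Theorem \ref{thm:pol}(ii).

The horizontal lift is the pull-back along a VB-groupoid morphism $\Phi_\nabla:T^\vee\Gamma[X]\to T^\vee\Gamma$ \cite[Appendix B]{BCLX}. The restriction of $\Phi_\nabla$ to $f^*T^\vee\Gamma$, where $f:\Gamma[X]\to\Gamma$, is the natural projection. Thus $f_*\lambda_\nabla=f^*$, so $\lambda_\nabla$ induces $f^!$, and Lemma \ref{lem:linfty}(i) applies.

For (iii), choose a universal tower with $U_0=M$. The projection $\Pol(U_\bullet)\to\Pol(A)$ is a strict morphism inducing $\VE$. Compose it with the quasi-isomorphism in (i) and apply Lemma \ref{lem:linfty}(i).

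For (iv), Theorem \ref{thm:trunc} gives an $L_\infty$-morphism from $\cV(\Gamma)$ to $C(T^\vee_{[1]}\Gamma)[2]$ that agrees with the inclusion on cohomology. Apply Lemma \ref{lem:linfty}(i) and then (iii).
\end{proof}

\section{Shifted Poisson structures}

We turn to the Maurer--Cartan elements of weight at least two. If $\mathcal B$ is one of our dg Poisson algebras, then $\prod_{w\geq2}\mathcal B^w[n+1]$ is a complete dgla, filtered by $w-1$. We denote its Maurer--Cartan simplicial set by $\Pois(\mathcal B)$. For $\mathcal B=\Pol(\XX,n)$ and $\mathcal B=\Pol(A,n)$ we write $\Pois(\XX,n)$ and $\Pois(A,n)$. By Lemma \ref{lem:mc}, the homotopy type of $\Pois(\XX,n)$ is well defined.

\subsection{Integration and classification}

\begin{theorem}\label{thm:int}
Let $n\geq0$, and let $\Gamma\toto M$ be a source-$(2-n)$-connected presentation of $\XX$; for $n\geq3$ this is no condition. For any universal tower starting at $M$, the projection $\Pois(\XX,n)\to\Pois(A,n)$ is a weak equivalence. Every differentiable stack has such a presentation.
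\end{theorem}

\begin{proof}
In weight $w\geq2$, degree $i$ of the dgla corresponds to cochain degree $p=i+n+1-nw\leq i+1-n$. By Theorem \ref{thm:pol}(i) and Proposition \ref{prop:ve}, the projection is bijective on $H^i$ for $i\leq1$ and injective on $H^2$. Now apply Lemma \ref{lem:mc}. The last assertion is Theorem \ref{thm:atlas}.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\Gamma\toto M$ be any presentation of $\XX$.
\begin{enumerate}
\item[(i)] For $n\geq3$, the space $\Pois(\XX,n)$ is a point.
\item[(ii)] $\Pois(\XX,2)$ is the set of sections $c$ of $S^2A$ with $\overrightarrow c=\overleftarrow c$.
\item[(iii)] $\Pois(\XX,1)$ is equivalent to the nerve of the groupoid of quasi-Poisson structures on $\Gamma$ and their twists.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\geq1$, the weight $w$ part of the dgla lies in degrees $\geq n(w-1)-1$. For $n\geq3$ these are at least $2$, which proves (i). For $n=2$ they are at least $1$, so the Maurer--Cartan simplicial set is discrete. An element $c$ of degree $1$ then has weight $2$ and cochain degree $0$, and $[c,c]=0$ because its cochain degree is negative. So the Maurer--Cartan set is $H^{0,2}(\XX)$, which is the set in (ii).

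For $n=1$ and $w\geq2$, the inclusion of $\tau\Pol^w(\XX,1)[2]$ in $\Pol^w(\XX,1)[2]$ is injective on cohomology, and bijective in degrees $\leq w-1$. By Lemma \ref{lem:mc} and Theorem \ref{thm:trunc}, we may replace $\Pol(\XX,1)[2]$ by $\cV(\Gamma)$. In weights $\geq2$ this dgla is non-negatively graded, so its Maurer--Cartan simplicial set is equivalent to the nerve of its Deligne groupoid \cite{Hi}. This is the groupoid in (iii), by \cite[Proposition 3.2]{BCLX}.
\end{proof}

For classifying stacks of algebraic groups, the analogue of Theorem \ref{thm:class} is in \cite{Sa}.

By \cite{Ro}, a Maurer--Cartan element $\pi_2+\pi_3$ of $\Pol(A,1)$ is a Courant algebroid structure on $A\oplus A^\vee$ in which the Lie algebroid $A$ is a Dirac structure. Gauge transformations are changes of the isotropic complement of $A$. Theorems \ref{thm:int} and \ref{thm:class} thus give the following

\begin{corollary}\label{cor:manin}
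Let $\Gamma$ be any presentation of $\XX$, and let $U$ be a $1$-connected atlas. Twist classes of quasi-Poisson structures on $\Gamma$ correspond bijectively to Manin pairs $(E,A_U)$, up to isomorphisms that are the identity on $A_U$.
\end{corollary}

\subsection{Comparison with Pridham's definition}

We recall what we need from \cite[Section 4]{Pr2}, which rests on \cite{Pr1}. Let $\Pois(A,n)_{\leq w}$ be the Maurer--Cartan space modulo weights $>w$. These spaces and their limit $\Pois(A,n)$ are contravariant homotopy functors for morphisms that are quasi-isomorphisms on tangent complexes. For a submersion or a closed embedding $f$, the induced map is the span through $\Rel(f)$. The manifolds $\Gamma^{(j)}$ of composable arrows form a simplicial atlas, and Pridham's space of $n$-shifted Poisson structures is
\[
\cP(\Gamma,n)=\operatorname*{holim}_{j\in\Delta}\Pois(A_{\Gamma^{(j)}},n).
\]
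He proves that it is Morita invariant.

\begin{proposition}\label{prop:pridham}
For every Lie groupoid $\Gamma$ and every $n\in\zz$, we have $\cP(\Gamma,n)\simeq\Pois(\XX,n)$. In particular, $\cP(\Gamma,1)$ is equivalent to the groupoid of quasi-Poisson structures on $\Gamma$.
\end{proposition}

\begin{proof}
Choose a universal tower, put $\Gamma_k=\Gamma_{U_k}$, and fix $w$. Each atlas $\Gamma_k^{(j)}$ is a power of $U_k$, so it is as highly connected as $U_k$. By Proposition \ref{prop:ve} and Lemma \ref{lem:mc}, for $k$ large every face map induces a weak equivalence on $\Pois(-,n)_{\leq w}$. So does every degeneracy, being a section of a face map. Since $\Delta$ is contractible, the projection
\[
\operatorname*{holim}_{j\in\Delta}\Pois(A_{\Gamma_k^{(j)}},n)_{\leq w}\longrightarrow\Pois(A_{U_k},n)_{\leq w}
\]
is a weak equivalence for $k$ large. Take homotopy limits over $k$ and then over $w$. On the left we obtain $\operatorname{holim}_k\cP(\Gamma_k,n)\simeq\cP(\Gamma,n)$. On the right we may replace $\Pol(A_{U_k})$ by the algebra $L_k$ from the proof of Lemma \ref{lem:tower}, with $g=\id$. The spaces $\Pois(L_k)$ form a tower of fibrations with limit $\Pois(\XX,n)$.
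\end{proof}

\subsection{Non-degenerate $(+1)$-shifted Poisson structures}

Let $(\Pi,\Lambda)$ be a quasi-Poisson structure, and let $\rho_*:A^\vee\to TM$ be the base map of $\Pi^\#$. By \cite[Section 6.2]{BCLX}, the structure is \emph{non-degenerate} if and only if $\operatorname{rank}A=\dim M$ and $\rho(A)+\rho_*(A^\vee)=TM$. This condition is invariant under twists and Morita equivalences.

A \emph{quasi-symplectic structure} \cite{Xu,BCWZ} consists of a multiplicative $2$-form $\omega$ on $\Gamma$ and a closed $3$-form $H$ on $M$ with $d\omega=s^*H-t^*H$. One requires $\omega$ to induce a pointwise quasi-isomorphism from $A\to TM$ to $T^\vee M\to A^\vee$. A $2$-form $B$ on $M$ acts by the \emph{gauge transformation} $(\omega,H)\mapsto(\omega+s^*B-t^*B,H+dB)$.

Gauge classes are thus the non-degenerate classes in the third cohomology of the double complex $\Omega^{\geq2}(\Gamma^{(\bullet)})$. By (M) for the tangent groupoids and by \eqref{eq:exact}, pull-back along a morphism of atlases is a bijection on gauge classes. Hence they too transfer along Morita equivalences.

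\begin{theorem}\label{thm:symp}
For every Lie groupoid $\Gamma$, there is a canonical bijection between twist classes of non-degenerate quasi-Poisson structures and gauge classes of quasi-symplectic structures on $\Gamma$. It commutes with Morita equivalences.
\end{theorem}

\begin{proof}
Choose a $1$-connected atlas $U$ and transfer both sets to $\Gamma_U$. There we can use the known passage through Manin pairs (compare \cite{BIS,Sa}).

The anchor of $E=A_U\oplus A_U^\vee$ is $\rho\pm\rho_*$. So under Corollary \ref{cor:manin}, the non-degenerate structures are the Manin pairs with $E$ exact. An isotropic splitting identifies such an $E$ with $\mathbb TU=TU\oplus T^\vee U$, twisted by a closed $3$-form $H$, and identifies $A_U$ with an $H$-twisted Dirac structure. On a source-$1$-connected groupoid, such identifications correspond bijectively to quasi-symplectic structures $(\omega,H)$, through $a\mapsto(\rho(a),\iota_a\omega|_{TU})$ \cite{BCWZ}. Changes of splitting correspond to gauge transformations. This gives a bijection for each $U$.

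It remains to prove independence of $U$, which also gives the last assertion. By taking products, it suffices to consider a surjective submersion $f:V\to U$ of $1$-connected atlases. Let $(\omega,H)$ be quasi-symplectic on $\Gamma_U$, and give $\Gamma_V$ the pull-back structure. With $K=\ker Tf$, an Ehresmann connection gives decompositions
\[
\mathbb TV=K\oplus f^*\mathbb TU\oplus K^\vee,\qquad A_V=K\oplus f^*A_U .
\]
If $C$ is an isotropic complement of $A_U$, then $f^*C\oplus K^\vee$ is an isotropic complement of $A_V$. Let $\pi$ and $\pi'$ be the Maurer--Cartan elements defined by these complements. Identify sections $\eta_i$ of $C$ with elements of $\Omega^1(A_U)$, and let $u$ be a function. Up to universal constants, the non-zero values of $\pi$ on generators are
\[
\pi_2(\eta_1,u)=\pr_{TU}(\eta_1)u,\quad
\pi_2(\eta_1,\eta_2)=\langle[\eta_1,\eta_2],\cdot\rangle|_{A_U},\quad
\pi_3(\eta_1,\eta_2,\eta_3)=\langle[\eta_1,\eta_2],\eta_3\rangle,
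\]
and likewise for $\pi'$.

The form $f^*\eta\in\Omega^1(A_V)$ corresponds to the horizontal lift $\tilde\eta$ of $\eta$. The twisted Courant bracket $[\tilde\eta_1,\tilde\eta_2]$ differs from the lift of $[\eta_1,\eta_2]$ by a section of $K$, and $K$ is orthogonal to $K\oplus f^*\mathbb TU$. The formulas above therefore show that $\pi'$ and $\pi$ are $f$-related.

Let $(\Pi',\Lambda')$ and $(\Pi,\Lambda)$ be the corresponding quasi-Poisson structures. Then $\Lambda'$ projects to $\Lambda$. By \eqref{eq:ve}, $f_*\Pi'-f^*\Pi$ is a $1$-cocycle on a source-connected groupoid whose image under $\VE$ vanishes, so it is zero. Thus $(\Pi',\Lambda')$ projects to $(\Pi,\Lambda)$, and the two structures correspond under the Morita transfer.
\end{proof}

\section{Formal deformations of Lie groupoids}

This section interprets the weight one part of $\Pol(\XX,n)[n+1]$. It does not depend on $n$, and we denote it by $\Der(\XX)$. Similarly, $\Der(A)$ is the dgla of derivations of $\Omega(A)$, and $\Der(f)$ is the complex of derivations along $f$.

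\subsection{The deformation functor}

Let $R$ be a local Artinian $\rr$-algebra with maximal ideal $\mm$ and $R/\mm=\rr$. An \emph{$R$-manifold} is an $R$-ringed space locally of the form $(N,C^\infty_N\otimes R)$. We call an object over $R$ a \emph{lift} of its reduction modulo $\mm$. We use the following standard facts.
\begin{itemize}
\item Every lift of a manifold or of a vector bundle is isomorphic to the trivial lift.
\item A connection on $N'$ identifies the lifts of a map $x:N\to N'$ with the sections of $x^*TN'\otimes\mm$. In particular, lifts of maps can be cut off.
\item An $R$-map is invertible, or is a submersion, as soon as its reduction is. Every section of the reduction of a submersion lifts.
\end{itemize}
Inductions on the length of $R$ pass from $R/I$ to $R$, where $I$ is an ideal with $\mm I=0$.

A \emph{deformation} of $\Gamma$ over $R$ is a groupoid in $R$-manifolds lifting $\Gamma$. All structure maps may vary. Let $\Def_\Gamma(R)$ be the set of deformations, up to isomorphisms lifting the identity. For an $L_\infty$-algebra $\g$, put $\Def_\g(R)=\pi_0\MC_\bullet(\g\otimes\mm)$.

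The deformation complex $C^\bullet_{def}(\Gamma)$ of \cite{CMS} has cohomology $H^{\bullet,1}(\XX)$ \cite{CMS,CD}. By Lemma \ref{lem:linfty}(ii), $C^\bullet_{def}(\Gamma)[1]$ therefore inherits an $L_\infty$-structure quasi-isomorphic to $\Der(\XX)$.

\begin{theorem}\label{thm:def}
For every Lie groupoid $\Gamma$, there are bijections, natural in $R$,
\[
\Def_\Gamma(R)\cong\Def_{\Der(\XX)}(R)\cong\Def_{C^\bullet_{def}(\Gamma)[1]}(R).
\]
\end{theorem}

The proof reduces to a source-$2$-connected groupoid, by the following lemma.

\begin{lemma}\label{lem:defmorita}
A Morita equivalence between $\Gamma$ and $\Gamma'$ induces an isomorphism $\Def_\Gamma\cong\Def_{\Gamma'}$.
\end{lemma}

\begin{proof}
The equivalence is a principal $\Gamma$-bundle $P\to U$, whose moment map $\mu:P\to M$ is a surjective submersion and whose gauge groupoid is $\Gamma'$. Let $\cG\toto\mathcal M$ be a deformation of $\Gamma$.

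We first lift $P$ to a principal $\cG$-bundle $\cP$. Choose a countable locally finite open cover $(O_i)$ of $U$, sections $\sigma_i$ of $P$ over $O_i$, and closed sets $K_i\subset O_i$ whose interiors cover $U$. Suppose that $\cP$ is defined over a neighbourhood $N$ of $K_1\cup\dots\cup K_{i-1}$. Lift $\sigma_i$ to a section of $\cP$ over $N\cap O_i$. This identifies $\cP$ there with the pull-back $x^*\cG$ of the unit bundle along a lift $x$ of $\mu\sigma_i$. Cutting off, we find a lift $x'$ of $\mu\sigma_i$ on $O_i$ that agrees with $x$ on $N'\cap O_i$, for a smaller neighbourhood $N'$. Glue $x'^*\cG$ to $\cP|_{N'}$. This does not alter $\cP$ over the interiors of the earlier $K_l$, so the process defines $\cP$ over all of $U$.

Let $\cP'$ be a second lift. Equivariant maps $\cP\to\cP'$ over $\mathcal M$ are the sections of $(\cP\times_{\mathcal M}\cP')/\cG\to\cP/\cG$. This map is a submersion, because $\mu$ is. Hence the identity of $P$ lifts to an equivariant isomorphism $\cP\cong\cP'$.

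The gauge groupoid $\cG'$ of $\cP$ thus has a well defined class in $\Def_{\Gamma'}(R)$. Since $\cP$ is also a principal $\cG'$-bundle with gauge groupoid $\cG$, the opposite bitorsor gives the inverse map.
\end{proof}

\subsection{Integration of deformations}

Deformations $A_R$ of the Lie algebroid $A$ are lifts $Q_R$ of the differential of $\Omega(A)$. Their isomorphism classes form the set $\Def_{\Der(A)}(R)$. Let $\epsilon:M\to\Gamma$ be the unit map, and write $T^pN=\ker Tp$ for a submersion $p$ defined on $N$. The Maurer--Cartan form $\theta:T^s\Gamma\to A$ is a Lie algebroid morphism over $t$, and is a fibrewise isomorphism.

\begin{lemma}\label{lem:mcform}
Let $\Gamma$ be source-$2$-connected, and let $A_R$ be a deformation of $A$. Lift $\Gamma$, $s$ and $\epsilon$ trivially. Then $\theta$ lifts to a Lie algebroid morphism $\theta_R:T^s\Gamma\to A_R$ whose base map $t_R$ satisfies $t_R\epsilon=\id$.
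\end{lemma}

\begin{proof}
Let $0_M$ be the zero Lie algebroid over $M$. We have morphisms $\epsilon:0_M\to T^s\Gamma$, $s:T^s\Gamma\to0_M$ and $z=\theta\epsilon:0_M\to A$. We claim that the surjection $\epsilon^*:\Der(\theta)\to\Der(z)$ is an isomorphism on $H^i$ for $i\leq1$.

The projections of the atlas $\Gamma=M\times_\XX M$ induce two morphisms $p_t,p_s$ from its Lie algebroid to $A$. The kernel of $p_s$ is $T^s\Gamma$, and its inclusion $j$ satisfies $p_tj=\theta$ and $p_sj=zs$. By Lemma \ref{lem:basic}(i), there are quasi-isomorphisms $\Der(\theta)\leftarrow\Der(j)\to\Der(zs)$, and compatible ones after applying $\epsilon^*$. So we may replace $\theta$ by $zs$. Now $\Der(zs)$ is the de Rham complex along the fibres of $s$, with coefficients in the complex $A\to TM$ placed in degrees $-1$ and $0$. The fibres are $2$-connected. Hence, for a vector bundle $E$ on $M$, the fibrewise cohomology with coefficients in $s^*E$ is the space of sections of $E$ in degree $0$ and vanishes in degrees $1$ and $2$ \cite{Cr}. The claim follows, since $\epsilon^*s^*=\id$. Consequently $K=\ker\epsilon^*\subset\Der(\theta)$ has $H^1(K)=0$.

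Suppose that the lift has been found over $R/I$. Lift it to a morphism of graded algebras $\Theta:\Omega(A)\otimes R\to\Omega(T^s\Gamma)\otimes R$. Since $\epsilon^*$ is onto, we can arrange that $\epsilon^*\Theta=z^*$. Then $d\Theta-\Theta Q_R$ is a cocycle of degree $1$ in $K\otimes I$. Subtracting a primitive from $\Theta$ gives $\theta_R$.
\end{proof}

\begin{lemma}\label{lem:develop}
Let $s:\cG\to\mathcal M$ be a lift of the source map of $\Gamma$, and let $\theta_R:T^s\cG\to A_R$ be a Lie algebroid morphism over $t_R$ lifting $\theta$. Suppose that we are given, over $R$:
\begin{itemize}
\item a submersion $p:N\to S$ with $1$-connected fibres and a section $\sigma$;
\item a Lie algebroid morphism $\alpha:T^pN\to A_R$ over a map $a$;
\item a map $F_0:S\to\cG$ with $t_RF_0=a\sigma$.
\end{itemize}
Then there is a unique map $F:N\to\cG$ with $F\sigma=F_0$, $sF=sF_0p$ and $\theta_R\circ TF=\alpha$ on $T^pN$.
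\end{lemma}

\begin{proof}
The inverse of $\theta_R$ is an action of $A_R$ on $\cG$. Its pull-back along $\alpha$ is a flat partial connection, in the directions $T^pN$, on $N\times_{a,t_R}\cG\to N$. The required maps $F$ are the parallel sections with initial value $F_0$.

Let $R=\rr$. By Lie's second theorem, $\alpha$ integrates to a morphism $\Phi:N\times_SN\to\Gamma$, and $F(y)=\Phi(y,\sigma py)\,F_0(py)$ is a solution. It is unique because the fibres of $p$ are connected.

Given the solution over $R/I$, lift it to a section with initial value $F_0$. Such lifts form a torsor under the sections, vanishing along $\sigma$, of a vector bundle with a flat partial connection: the vertical bundle along the reduced solution, tensored with $I$. The covariant derivative of our lift is a fibrewise $1$-form with values in this bundle, and it is closed by flatness. The fibres of $p$ are $1$-connected, so it has a unique primitive vanishing along $\sigma$. Subtracting this primitive gives the unique solution over $R$.
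\end{proof}

\begin{proposition}\label{prop:lie}
If $\Gamma$ is source-$2$-connected, then the Lie functor gives a bijection $\Def_\Gamma(R)\to\Def_{\Der(A)}(R)$.
\end{proposition}

\begin{proof}
Given $A_R$, let $\cG$ be the trivial lift of $\Gamma$, and choose $\theta_R$ and $t_R$ by Lemma \ref{lem:mcform}. Apply Lemma \ref{lem:develop} with
\[
N=\cG\times_{s,t_R}\cG,\quad p=\pr_2,\quad\sigma(h)=(\epsilon t_Rh,h),\quad\alpha=\theta_R\circ T\pr_1,\quad F_0=\id .
\]
We obtain a product $(g,h)\mapsto gh$ with $s(gh)=s(h)$, $t_R(gh)=t_R(g)$ and $(\epsilon t_Rh)h=h$, whose right translations preserve $\theta_R$. By uniqueness, it lifts the product of $\Gamma$.

The maps $g\mapsto g(\epsilon sg)$ and $g\mapsto g$ preserve $s$ and $\theta_R$, and agree on units. So they are equal, again by uniqueness. The same argument in the variable $g$ gives $(gh)k=g(hk)$. The map $(g,h)\mapsto(gh,h)$ to $\cG\times_{s,s}\cG$ is invertible, because its reduction is, so inverses exist. Hence $\cG$ is a deformation of $\Gamma$. The right invariant morphism $\theta_R$ identifies its Lie algebroid with $A_R$. This proves surjectivity.

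Let $\cG$ and $\cG'$ be two deformations, with Maurer--Cartan forms $\theta_R$ and $\theta'_R$. Let $\psi$ be an isomorphism of their Lie algebroids lifting the identity, with base map $\psi_0$. Apply Lemma \ref{lem:develop} to $\cG'$, with $N=\cG$, $p=s$, $\sigma=\epsilon$, $\alpha=\psi\theta_R$ and $F_0=\epsilon'\psi_0$. The resulting map $F:\cG\to\cG'$ lifts the identity, so it is invertible. Uniqueness in the variable $g$ gives $F(gh)=F(g)F(h)$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Choose a universal tower with $U_0$ $2$-connected. By Proposition \ref{prop:ve}, the projection $\Der(\XX)\to\Der(A_{U_0})$ is bijective on $H^i$ for $i\leq1$ and injective on $H^2$. Apply Lemma \ref{lem:mc} to the filtration by the powers of $\mm$, then Proposition \ref{prop:lie} and Lemma \ref{lem:defmorita}. We obtain
\[
\Def_{\Der(\XX)}\cong\Def_{\Der(A_{U_0})}\cong\Def_{\Gamma_{U_0}}\cong\Def_\Gamma .
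\]
Finally, $L_\infty$-quasi-isomorphic algebras have isomorphic deformation functors \cite{Ma}.
\end{proof}

\section{Examples}

\subsection{Lie groups}\label{sec:groups}

An atlas of $[\cdot/G]$ is a principal $G$-bundle $P\to U$. Its fibre is $P$, and $A_U$ is the Atiyah algebroid $TP/G$. Corollary \ref{cor:manin} therefore describes the quasi-Poisson structures on a possibly disconnected Lie group as Manin pairs on the Atiyah algebroid of a bundle with $1$-connected total space.

If $G$ is contractible, the constant tower $U_k=\mathrm{pt}$ is universal, and $\Pol([\cdot/G],n)=\Pol(\g,n)$. For $G=\rr^3$ the differential vanishes, and the bracket on $H^{2,1}=\wedge^2\g^\vee\otimes\g$ is the polarized Jacobiator. So the brackets of Theorem \ref{thm:main} can be non-zero on the cohomology outside $\cV(\Gamma)$.

\subsection{Optimality of the connectivity bound}\label{sec:sharp}

Let $w\geq2$ and $d=n+2-nw\geq0$. Let $\Gamma\toto S^d$ be the product of the pair groupoid of $S^d$ and the group $\rr^w$. It presents $\XX=[\cdot/\rr^w]$, it is source-$(d-1)$-connected, and $A=TS^d\times\rr^w$. Choose a non-exact $d$-form $\beta$ on $S^d$ vanishing at a base point, and a basis $e_1,\dots,e_w$ of the abelian Lie algebra $\rr^w$. The element
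\[
\pi=\beta\,e_1\cdots e_w\in\Pol^w(A,n)
\]
has degree $n+2$, is closed, and satisfies $[\pi,\pi]=0$. It is not exact, because its push-forward to $\Omega(S^d)\otimes\Pol(\rr^w,n)$ is not.

It follows that $\pi$ is not gauge equivalent to $0$. Indeed, suppose that $\pi=e^\lambda\cdot0$. If the lowest weight component $\lambda'$ of $\lambda$ has weight less than $w$, then it is closed, and we may replace $e^\lambda$ by $e^\lambda e^{-\lambda'}$. After finitely many steps $\lambda$ has weight at least $w$, and then $\pi$ is exact.

The inclusion $i$ of the base point is a closed embedding of atlases, so it can be prefixed to any universal tower starting at $S^d$. We obtain maps
\[
\Pois(\XX,n)\to\Pois(\Rel(i))\to\Pois(\rr^w,n),\qquad\Pois(\Rel(i))\simeq\Pois(A,n).
\]
The composite is a weak equivalence, since $\rr^w$ is contractible. The second map sends $\pi$ to $0$, because $0$ and $\pi$ are $i$-related. Hence the non-trivial class of $\pi$ does not come from $\Pois(\XX,n)$.

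For $n=0,1,2$ and $w=2$ we have $d=2-n$. So source-$(1-n)$-connectedness does not suffice in Theorem \ref{thm:int}. For $n<0$, the number $d$ tends to infinity with $w$, so no connectivity bound depending only on $n$ suffices.

\appendix

\section{Maurer--Cartan spaces and homotopy transfer}

We collect the standard algebraic facts used above, with short proofs. A \emph{complete} dgla has a complete filtration $\g=F^1\supset F^2\supset\cdots$ with $[F^i,F^j]\subset F^{i+j}$. Its Maurer--Cartan simplicial set is $\MC_\bullet(\g)=\varprojlim_j\MC\big((\g/F^j)\otimes\Omega_{poly}(\Delta^\bullet)\big)$ \cite{Hi}.

\begin{lemma}\label{lem:mc}
Let $\g\to\h$ be a morphism of complete dglas. Suppose that on each graded piece $F^j/F^{j+1}$ it is bijective on $H^i$ for $i\leq1$ and injective on $H^2$. Then $\MC_\bullet(\g)\to\MC_\bullet(\h)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map $\MC_\bullet(\g/F^{j+1})\to\MC_\bullet(\g/F^j)$ is a Kan fibration. Its fibre over a vertex is non-empty exactly when a natural obstruction in $H^2(F^j/F^{j+1})$ vanishes. The fibre is then a torsor under $\MC_\bullet(F^j/F^{j+1})$, whose $i$-th homotopy group is $H^{1-i}(F^j/F^{j+1})$. So the morphism induces weak equivalences on all fibres. Conclude by induction on $j$ and by passing to the limit of the towers of fibrations.
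\end{proof}

\begin{lemma}\label{lem:linfty}
\begin{enumerate}
\item[(i)] Let $F$ be an $L_\infty$-morphism. Every chain map that agrees with $F_1$ on cohomology is the linear part of an $L_\infty$-morphism homotopic to $F$.
\item[(ii)] Let $\g$ be a dgla and $C$ a complex. Every isomorphism $H(C)\cong H(\g)$ is induced by an $L_\infty$-quasi-isomorphism, for some $L_\infty$-structure on $C$. This structure is unique up to an isomorphism with linear part the identity.
\item[(iii)] Let $G:\h\to C$ be an $L_\infty$-morphism with $G_1$ injective. Then $G_1$ is a strict morphism for an $L_\infty$-structure on $C$ that is isomorphic to the given one, by an isomorphism with linear part the identity.
\end{enumerate}
The same statements hold in the presence of an additional grading.
\end{lemma}

\begin{proof}
(i) Over a field, the chain map has the form $F_1+dh+hd$. The $L_\infty$-morphisms are the Maurer--Cartan elements of the convolution $L_\infty$-algebra, which is complete for the filtration by arity. The gauge flow generated by $\pm h$ changes the linear part by $dh+hd$.

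(ii) The isomorphism is induced by a homotopy equivalence of complexes, so existence is the homotopy transfer theorem \cite{Ma}. Two such structures are related by an $L_\infty$-quasi-isomorphism inducing the identity on cohomology, and (i) makes its linear part the identity.

(iii) Choose a graded linear left inverse $r$ of $G_1$. Let $\Psi$ be the coalgebra automorphism of $\Sym(C[1])$ with Taylor coefficients $\Psi_1=\id$ and $\Psi_j=G_j\circ r^{\otimes j}$ for $j\geq2$. Then $\Psi\circ\Sym(G_1)=G$. Transport the structure of $C$ along $\Psi^{-1}$.
\end{proof}

\end{document}
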